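# Dark-matter spin from Higgs decay rates at future $e^+e^-$ colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when Higgsstrahlung data identify the spin of dark matter (DM) in the pseudo-Goldstone, vector and fermion Higgs-portal models, assuming neither the DM mass nor its relic abundance. We solve the leading-order problem completely when both Higgs bosons $h_{1,2}$ decay invisibly. If $h_1\to h_2h_2$ is open, on-shell rates at $\sqrt s=250$ GeV fix both the spin and the mass, except on explicit hypersurfaces of the parameter space. If no such cascade is open, they fix the spin if and only if DM is a fermion lighter than an explicit bound. Otherwise exactly one point of each model reproduces the rates. Near $2m_{\rm DM}\simeq m_{1,2}$, either the DM mass or its coupling to nucleons then separates all three models. Finally, we bound the information in the full line shapes, for arbitrary widths and mass splitting. This gives a lower limit on the luminosity that any analysis needs to distinguish models with equal on-shell rates.

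## 1 Introduction

An invisible decay of the Higgs boson could be the first laboratory signal of dark matter (DM), but it would not by itself reveal the mass or spin of the new particle. Grzadkowski, Iglicki, Mekala and Zarnecki [1] asked whether $e^+e^-\to Z+\cdots$ at $\sqrt s=250$ GeV can distinguish three renormalizable models, with pseudo-Goldstone (pGDM), vector (VDM) and fermion (FDM) dark matter. Each model contains the observed boson $h_1$, with $m_1=125.09$ GeV, and a second Higgs boson $h_2$. They scanned the window

$$|m_{\rm DM}-m_{1,2}/2|<5\ {\rm GeV},\tag{1.1}$$

fixed one coupling by the relic abundance, and compared total cross sections at equal $m_{\rm DM}$. Only the pGDM and the VDM were relatively easy to separate, and only in part of the window.

Other proposals use off-shell production. Ko and Yokoya [2] showed that the recoil-mass continuum carries the DM mass and spin. The idea was developed for a 500 GeV linear collider [3] and recently for a 10 TeV muon collider [4], in both cases with the DM mass taken as known. Ref. [3] argues that fermion and vector DM can be separated only if off-shell contributions are important. Related comparisons of portal models appear in [5, 6].

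Although the shape of a narrow peak says little about the spin, the relations between peak rates can determine it. When both Higgs bosons decay invisibly, we find the following.

1. Without a cascade decay of one Higgs boson into the other, on-shell rates determine the spin exactly when DM is a sufficiently light fermion. Every other point has one *twin*, with the same rates, in each of the other two models.
2. With a cascade decay, on-shell rates determine the spin and the mass in all three models. At given masses and mixing angle, at most four values of the singlet vev are exceptions.
3. In the window (1.1), one external number, either the DM mass or its nucleon coupling, separates all three models.
4. The information in the full line shapes obeys a bound that becomes an equality for narrow widths. It limits every attempt to separate twins in this window from Higgsstrahlung data alone.

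To our knowledge these statements are new. The reconstruction of partial widths that we start from is due to Englert et al. [7], and the link between invisible widths and direct detection was studied in [8]. The resummed propagator comes from [9, 1]; see also [10]. Statistical distances were applied to spin measurements in [11].

Sections 2–4 describe the models and section 5 the constraints. Section 6 derives results 1–3 and section 7 derives result 4. Section 8 evaluates two benchmark points, and section 9 is a summary. Two technical estimates are proved in the appendices.

## 2 Pseudo-Goldstone dark matter

We follow the conventions of [1]. The pGDM model adds a complex singlet $S$ to the Standard Model (SM), with

$$V=-\mu_H^2|H|^2+\lambda_H|H|^4-\mu_S^2|S|^2+\lambda_S|S|^4+\kappa|H|^2|S|^2+\mu^2(S^2+S^{*2}).\tag{2.1}$$

We use unitary gauge and polar variables,

$$H^0=\frac{v+\phi_H}{\sqrt2},\qquad S=\frac{v_S+\phi_S}{\sqrt2}\,e^{iA/v_S},$$

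with $v=246.22$ GeV. The mass-squared matrix $\mathcal M^2$ of $(\phi_H,\phi_S)$ has eigenstates $h_1=\cos\alpha\,\phi_H+\sin\alpha\,\phi_S$ and $h_2=-\sin\alpha\,\phi_H+\cos\alpha\,\phi_S$. Its off-diagonal element is

$$\nu=(m_1^2-m_2^2)\sin\alpha\cos\alpha .\tag{2.2}$$

The free parameters are $m_2$, $\alpha$, $v_S>0$ and $m_{\rm DM}>0$. We allow either sign of $\alpha$, with $0<|\alpha|<\pi/2$, and write $\mathcal R_{11}^2=\mathcal R_{22}^2=\cos^2\alpha$ and $\mathcal R_{12}^2=\mathcal R_{21}^2=\sin^2\alpha$.

The DM particle is $A$, with $m_{\rm DM}^2=-4\mu^2$ and cubic interaction $(\phi_S/v_S)[(\partial A)^2-m_{\rm DM}^2A^2]$. In this model and the next two, the invisible widths have the form [1]

$$\Gamma_i^{\rm DM}=\mathcal R_{2i}^2\,\frac{m_i^3}{32\pi}F(m_i^2),\qquad F(Q^2)=\frac{f(x)}{v_S^2},\qquad x=\frac{4m_{\rm DM}^2}{Q^2},\tag{2.3}$$

with $f=0$ for $x\ge1$. We also define the logarithmic slope $\eta(x)=-xf'(x)/f(x)$. For the pGDM,

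$$f_A=\sqrt{1-x},\qquad \eta_A=\frac{x}{2(1-x)}.\tag{2.4}$$

The cascade width is the same in all three models [1]:

$$\Gamma_{h_1\to h_2h_2}=\sin^2\!\alpha\cos^4\!\alpha\,(m_1^2+2m_2^2)^2\,\frac{\sqrt{m_1^2-4m_2^2}}{32\pi m_1^2}\Big(\frac1{v_S}+t\Big)^2,\qquad t=\frac{\tan\alpha}{v}.\tag{2.5}$$

For $h_2\to h_1h_1$, one exchanges $m_1\leftrightarrow m_2$ and $\sin\alpha\leftrightarrow\cos\alpha$ in the prefactor and sets $t=-\cot\alpha/v$.

## 3 Vector dark matter

In the VDM model $\mu^2=0$ and the phase symmetry of $S$ is gauged. Dark charge conjugation stabilizes the gauge boson $X$, whose cubic interaction is $m_{\rm DM}^2(\phi_S/v_S)X_\mu X^\mu$. It gives

$$f_X=\sqrt{1-x}\;p(x),\qquad p(x)=1-x+\tfrac34x^2 .\tag{3.1}$$

Appendix A proves three properties on $0<x<1$:

- **(V1)** $\eta_X$ is strictly increasing.
- **(V2)** $-(f_X^2)'\ge 2/5$.
- **(V3)** $\chi(x)\equiv(1-f_X^2)/x$ decreases strictly from 3 to 1, with $7/16\le-\chi'\le9/2$.

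## 4 Fermion dark matter

In the FDM model the singlet is real and DM is a Majorana fermion $\psi$. A $\mathbb Z_4$ symmetry forbids a bare fermion mass and odd powers of the singlet in the potential. The interaction is $-\frac12m_{\rm DM}(\phi_S/v_S)\bar\psi\psi$, so

$$f_\psi=\frac x2(1-x)^{3/2},\qquad \eta_\psi=\frac{3x}{2(1-x)}-1.\tag{4.1}$$

The maximum of $f_\psi$ lies at $x=2/5$, and hence

$$f_\psi^2\le 27/3125<0.01 .\tag{4.2}$$

## 5 Astrophysical and collider constraints

### 5.1 Dark matter abundance

We do not impose the relic abundance. It depends on the cosmological history, and near a resonance it is also sensitive to early kinetic decoupling [12]. Our identification criteria remain valid on any subset of parameters that an abundance constraint selects. Twins need not have equal thermal abundances, so their existence does not contradict [1].

### 5.2 Direct detection

Let $\mu_N$ be the DM–nucleon reduced mass and $f_N$ the nucleon form factor. For the VDM and the FDM, the squared nucleon coupling is [1]

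$$C_N\equiv\frac{\sigma_{\rm SI}}{\mu_N^2}=\frac{f_N^2m_N^2\,\nu^2}{\pi v^2m_1^4m_2^4}\;\frac{m_{\rm DM}^2}{v_S^2}.\tag{5.1}$$

For the pGDM, $C_N$ vanishes at tree level and zero momentum transfer [13].

### 5.3 Invisible decays

ATLAS finds ${\rm BR}(h_1\to{\rm inv})<0.107$ at 95% CL for SM production rates [14]. For separate resonances, $|\sin\alpha|\le0.3$ and an SM width of 4.1 MeV, this implies $\Gamma_1^{\rm DM}<0.5$ MeV. We use this number only in section 8.

## 6 On-shell production at future $e^+e^-$ colliders

### 6.1 Observables

Denote the heavier and lighter Higgs boson by $h_+$ and $h_-$, and set

$$r=\frac{m_+^2}{m_-^2}>1,\qquad x_\pm=\frac{4m_{\rm DM}^2}{m_\pm^2},\qquad F_\pm=F(m_\pm^2).$$

We assume that both bosons are produced as separate narrow recoil peaks. Searches for the second peak are studied in [15].

The positions and inclusive rates of the peaks give $m_{1,2}$ and $\sin^2\alpha$. The widths into SM particles are $\mathcal R_{1i}^2\gamma(m_i)$, where $\gamma(m)$ is the width of an SM Higgs boson of mass $m$. The ratio of invisible to visible events in each peak therefore gives $\Gamma_i^{\rm DM}$, and thus $F_\pm$.

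For $r>4$ the cascade $h_+\to h_-h_-$ is open. Let $B$ be the invisible branching ratio measured in the $h_-$ peak. A fraction $2B(1-B)$ of the cascades is semi-visible. These events give the cascade rate, whose contribution to the other samples can then be subtracted.

The *on-shell data* are thus

$$m_1,\quad m_2,\quad \sin^2\alpha,\quad F_+,\quad F_-,\qquad\text{and, for } r>4,\quad \tau=|1/v_S+t| .\tag{6.1}$$

They determine $|t|$ but not its sign.

If $F_-=0$ and $r\le4$, every model fits the data after a rescaling of $v_S$, even at known $m_{\rm DM}$. From now on we take $2m_{\rm DM}<m_-$, so that $F_\pm>0$.

### 6.2 Twins

The singlet vev cancels in the measured ratio

$$\rho\equiv\frac{F_-}{F_+}=\frac{f(x_-)}{f(x_+)},\qquad \frac{d\ln\rho}{d\ln m_{\rm DM}^2}=\eta(x_+)-\eta(x_-).\tag{6.2}$$

By (2.4), (V1) and (4.1), $\eta$ is strictly increasing in each model. Since $x_-=rx_+$, the ratio $\rho$ decreases strictly with $m_{\rm DM}$. It vanishes at $2m_{\rm DM}=m_-$. For $m_{\rm DM}\to0$ it tends to 1 for both bosons and to $r$ for the fermion.

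Each bosonic model therefore takes every value $0<\rho<1$ exactly once, and the FDM takes every value $0<\rho<r$ exactly once. Once the mass is fixed, so is $v_S^2=f(x_+)/F_+$. For the scalar and the fermion the inversion is explicit:

$$(r-1)\frac{x_+}{1-x_+}=\begin{cases}1-\rho^2&\text{(pGDM)},\\[2pt] 1-(\rho/r)^{2/3}&\text{(FDM)}.\end{cases}\tag{6.3}$$

In the FDM, the condition $\rho\ge1$ becomes

$$\frac{4m_{\rm DM}^2}{m_-^2}\le\frac{1-r^{-2/3}}{1-r^{-5/3}} .\tag{6.4}$$

This proves our first result.

**Result 1.** *For $r\le4$, the on-shell data single out one of the three models if and only if DM is a fermion satisfying (6.4). They then also fix its mass. In every other case, each model has exactly one pair $(m_{\rm DM},v_S)$ that reproduces the data.*

With $u=r^{-1/3}<1$, the right-hand side of (6.4) equals $(1+u)/(1+u+u^2+u^3+u^4)>2/5$. Two invisible peaks thus identify any fermion lighter than $m_-/\sqrt{10}$. The test does not use the normalization of $f_\psi$, so it also covers the Dirac fermion models of [2–4] whenever both invisible decays are open.

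For any $r$, we call points of different models *twins* if they share $m_{1,2}$, $\sin^2\alpha$ and $F_\pm$.

### 6.3 The cascade decay

Let $r>4$, and consider

$$T=\frac{m_+^2\,(1-v_S^4F_+^2)}{m_-^2\,(1-v_S^4F_-^2)}=r\,\frac{1-f(x_+)^2}{1-f(x_-)^2}.\tag{6.5}$$

For the pGDM, $T=rx_+/x_-=1$. For the VDM, $T=\chi(x_+)/\chi(x_-)$, which lies strictly between 1 and 3 by (V3). For the FDM, eq. (4.2) gives $T>0.99\,r$. The three ranges are disjoint for every DM mass:

$$T=1\ \ \text{(spin 0)},\qquad 1<T<3\ \ \text{(spin 1)},\qquad T>3.96\ \ \text{(spin 1/2)}.\tag{6.6}$$

Twins share every quantity in the first expression in (6.5) except $v_S$, so their vevs must differ. Write $v_S'=v_S/k$ for a twin of the true point. Then $k=[f(x_+)/f_{\rm twin}(x_+')]^{1/2}\ne1$ depends only on the masses of the true point.

The twin also reproduces $\tau$ only if

$$\big|\,1/v_S\pm|t|\,\big|=\big|\,k/v_S\pm|t|\,\big|$$

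for some choice of the two signs. Since $k>0$ and $k\neq1$, this requires

$$v_S=\frac{1+k}{2|t|}\qquad\text{or}\qquad v_S=\frac{|1-k|}{2|t|}.\tag{6.7}$$

There are at most two twins, so we obtain our second result.

**Result 2.** *For $r>4$, the on-shell data determine the model, $m_{\rm DM}$ and $v_S$. At given $(m_2,m_{\rm DM},\alpha)$, the only possible exceptions are the at most four values of $v_S$ in (6.7).*

At $\sqrt s=250$ GeV this covers $2m_{\rm DM}<m_2<m_1/2$. At higher energies it also covers $m_2>2m_1$.

The separation of the bosons can be quantified. The twin conditions read $1-x_\pm\chi(x_\pm)=(v_S^X/v_S^A)^4(1-x_\pm m_A^2/m_X^2)$, with $x_\pm$ evaluated at the vector mass. Dividing by $x_\pm$ and subtracting gives

$$1-\Big(\frac{v_S^X}{v_S^A}\Big)^4=x_+x_-\,\frac{\chi(x_+)-\chi(x_-)}{x_--x_+}.\tag{6.8}$$

By (V3), this lies between $\frac7{16}x_+x_-$ and $\frac92x_+x_-$. The separation fades for very light DM, as the Goldstone equivalence theorem requires.

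### 6.4 One external input

Suppose first that $m_{\rm DM}$ is known, as assumed in [1]. Each model then predicts $\rho$ with no free parameter, and

$$\frac{\rho_X}{\rho_A}=\frac{p(x_-)}{p(x_+)},\qquad \frac{\rho_\psi}{\rho_A}=\frac{x_-(1-x_-)}{x_+(1-x_+)}.\tag{6.9}$$

In the window (1.1), $x_->x_+>0.846$. There $p(x)$ increases and $x(1-x)$ decreases, so

$$\rho_\psi<\rho_A<\rho_X .\tag{6.10}$$

Suppose instead that $C_N$ is known. For VDM and FDM twins, eq. (5.1) gives $C_N\propto\xi\equiv x_+/f(x_+)$, with a common coefficient. For the vector, (V2) and $x_+<1$ imply

$$1-\rho^2=\frac{f_X(x_+)^2-f_X(x_-)^2}{f_X(x_+)^2}\ge\frac25(r-1)\,\xi_X^2 .$$

The arithmetic–geometric mean inequality gives $(\rho/r)^{2/3}\le(\rho^2+2/r)/3$. Inserting both inequalities in (6.3), we find for the fermion twin

$$\frac1{1-x_+}\ge c+\frac2{15}\xi_X^2,\qquad c=1+\frac2{3r}.$$

Now $\xi_\psi=2(1-x_+)^{-3/2}$, and $(c+u)^3\ge27c^2u/4$ for $u\ge0$. Hence

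$$\frac{C_N^\psi}{C_N^X}\ge\sqrt{\frac{18}5}\Big(1+\frac2{3r}\Big).\tag{6.11}$$

This exceeds 1.89 for every $r$. In the window (1.1), $r<1.19$ and it exceeds 2.9. The scalar twin has $C_N=0$ at this order.

**Result 3.** *Everywhere in the window (1.1) with $2m_{\rm DM}<m_-$, the on-shell data together with either $m_{\rm DM}$ or $C_N$ separate all three models. The relic abundance is not needed.*

## 7 Limits on the sensitivity of future $e^+e^-$ colliders

Twins differ away from the peaks, so their line shapes could in principle separate them. We now bound this effect for $e^+e^-\to Z+{\rm DM\,DM}$ and $e^+e^-\to Z+{\rm SM}$ through the Higgs propagator. In the window (1.1) at 250 GeV, states with a second Higgs boson or a second DM pair are kinematically closed.

### 7.1 Resummed spectra

As in [1], we resum the absorptive self-energies and neglect their dispersive parts. We also neglect interference with the SM continuum. In our variables only $\phi_H$ couples to SM pairs and only $\phi_S$ to DM pairs. With $q=Q^2$ the squared recoil mass, the self-energy matrix is therefore $i\,{\rm diag}(a,b)$, where

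$$a=Q\,\gamma(Q),\qquad b=\frac{q^2F(q)}{32\pi}.\tag{7.1}$$

In the mass basis this includes the off-diagonal terms needed for $m_1\simeq m_2$. Define

$$u_H=q-\mathcal M_{11}^2,\qquad u_S=q-\mathcal M_{22}^2,\qquad D=(u_H+ia)(u_S+ib)-\nu^2 .$$

Let $\sigma_{\rm SM}(q)$ be the Higgsstrahlung cross section for an SM boson of mass $Q$. The visible and invisible spectra are $d\sigma/dq=\sigma_{\rm SM}|\mathcal A|^2$, with

$$\mathcal A_{\rm vis}=\sqrt{\frac a\pi}\,\frac{u_S+ib}{D},\qquad \mathcal A_{\rm inv}=\sqrt{\frac b\pi}\,\frac{\nu}{D}.\tag{7.2}$$

At fixed $q$, all other observable distributions within each of the two samples are model independent. Twins differ only through $b(q)$.

### 7.2 Luminosity needed by any analysis

Define the squared Hellinger distance between two predictions by

$$d^2=\sum_{\rm channels}\int\big(\sqrt{d\sigma}-\sqrt{d\sigma'}\big)^2 .\tag{7.3}$$

We recall the standard Bhattacharyya argument [16]. Poisson distributions with means $N$ and $N'$ have overlap

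$$\sum_j\sqrt{P_jP_j'}=\exp\big[-\tfrac12(\sqrt N-\sqrt{N'})^2\big].$$

Overlaps multiply over independent bins. Two complete experiments with luminosity $\mathcal L$ thus have overlap $e^{-\mathcal Ld^2/2}$.

By the Cauchy–Schwarz inequality, no processing of the data can lower the overlap. This includes smearing, selection and the addition of a common background. A test with error probabilities $e_1$ and $e_2$ must therefore satisfy

$$e^{-\mathcal Ld^2/2}\le\sqrt{e_1(1-e_2)}+\sqrt{e_2(1-e_1)} .$$

We say that a test *separates* two points if $e_1,e_2\le5\%$. This requires

$$\mathcal L\,d^2\ge-\ln0.19>1.66 .\tag{7.4}$$

### 7.3 A bound for arbitrary widths

Put $P=u_Hu_S-\nu^2=(q-m_1^2)(q-m_2^2)$. Expanding $|D|^2$ gives

$$|D|^2=P^2+2ab\nu^2+a^2b^2+a^2u_S^2+b^2u_H^2\ \ge\ P^2 .\tag{7.5}$$

The invisible density $n=|\mathcal A_{\rm inv}|^2$ is thus bounded by its zero-width form,

$$n\le n_0\equiv\frac{\nu^2b}{\pi P^2}.\tag{7.6}$$

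At fixed $q$, we interpolate between the two models by varying $z=\sqrt b$. Differentiation of (7.2) gives

$$\partial_z\mathcal A_{\rm vis}=-2iz\sqrt{\frac a\pi}\,\frac{\nu^2}{D^2},\qquad \partial_z\mathcal A_{\rm inv}=\frac{\nu}{\sqrt\pi}\,\frac{\widetilde D}{D^2},$$

where $\widetilde D$ is $D$ with $b\to-b$. By (7.5), $|\widetilde D|^2=|D|^2-4ab\nu^2$. Therefore

$$|\partial_z\mathcal A_{\rm vis}|^2=\frac{\nu^2}{\pi|D|^2}\,4\pi an,\qquad |\partial_z\mathcal A_{\rm inv}|^2=\frac{\nu^2}{\pi|D|^2}\,(1-4\pi an).\tag{7.7}$$

Suppose that the invisible sample also contains a background of at least $n_B(q)\,d\sigma_{\rm SM}\,dq$ at every point of the $Z$ phase space. The choice $n_B=0$ is always allowed. Using $|\partial_z|\mathcal A||\le|\partial_z\mathcal A|$, followed by (7.5) and (7.6), we get

$$\begin{aligned}\big(\partial_z|\mathcal A_{\rm vis}|\big)^2+\big(\partial_z\sqrt{n+n_B}\big)^2&\le\frac{\nu^2}{\pi|D|^2}\,(1+4\pi an_B)\,\frac{n}{n+n_B}\\ &\le(1+4\pi an_B)\,\big(\partial_z\sqrt{n_0+n_B}\big)^2 .\end{aligned}$$

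The left-hand side is the squared speed of the plane curve $z\mapsto(|\mathcal A_{\rm vis}|,\sqrt{n+n_B})$. The distance between its endpoints is at most its length, and $\sqrt{n_0+n_B}$ is monotonic in $z$. Integrating first over $z$ and then over $q$ gives the bound.

**Result 4.** *For spectra (7.2) with the same $m_{1,2}$ and $\sin^2\alpha$, and for any widths and mass splitting,*

$$d^2\le\int dq\;\sigma_{\rm SM}\,(1+4\pi an_B)\Big[\sqrt{n_0+n_B}-\sqrt{n_0'+n_B}\Big]^2 .\tag{7.8}$$

Each of $n_0$ and $n_0'$ has double poles at $q=m_{1,2}^2$. For twins, however, $b=b'$ at both poles, and the integral is finite.

For $n_B=0$ the bound is optimal. If $a$, $b$ and $b'$ are scaled by a common factor tending to zero, then $D\to P$ pointwise. By Fatou's lemma, the ratio of the two sides of (7.8) tends to one.

### 7.4 Explicit forms

Take a VDM point in the window (1.1) and its pGDM twin, at $\sqrt s=250$ GeV. Appendix B shows that, with no background at all,

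$$d^2\le\frac2\pi\,\bar\sigma\,\frac{\Gamma_1^{\rm DM}}{m_1}\,\frac{(y_1-y_2)^2}{y_1\sqrt{y_2}},\qquad y_i=1-\frac{4m_X^2}{m_i^2}.\tag{7.9}$$

Here $\bar\sigma$ is $\sigma_{\rm SM}$ at $Q=112$ GeV. The scale is set by $\Gamma_1^{\rm DM}/m_1$, which is far smaller than the invisible branching ratio.

With a background, (7.8) has a simple narrow-width limit for any pair of twins. Let $n_B\,dq=dQ/\Lambda$ with $\Lambda\gg\gamma$, and define $W_i=\mathcal R_{1i}^2\Gamma_i^{\rm DM}/2\pi$. Near a pole,

$$n_0\,dq\simeq\frac{W_i\,dQ}{(Q-m_i)^2},\qquad \frac{n_0-n_0'}{n_0}\simeq\frac{2\,\delta\eta_i}{m_i}\,(Q-m_i),$$

where $\delta\eta_i$ is the difference between the slopes $\eta$ of the twins at $Q=m_i$. The integrand in $Q$ becomes the Lorentzian

$$\sigma_{\rm SM}\,\frac{\delta\eta_i^2}{m_i^2}\,\frac{W_i^2}{W_i+(Q-m_i)^2/\Lambda}.$$

Away from the poles it is $O(W^2)$. The leading term of the bound for small $W_i$ is therefore

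$$d^2\lesssim\pi\sum_i\sigma_{\rm SM}(m_i^2)\,\frac{\delta\eta_i^2}{m_i^2}\,W_i^{3/2}\Lambda^{1/2}.\tag{7.10}$$

Unlike (7.8) and (7.9), this formula is asymptotic. It requires $\sqrt{W_i\Lambda}$ to be small compared with the distance from $m_i$ to the thresholds and to the other pole.

## 8 Numerical results

The numbers below are direct evaluations of the formulas above, with no event simulation. We use unpolarized beams at 250 GeV and the rounded inputs $\sigma_{\rm SM}(m_1^2)=240$ fb, $\bar\sigma=300$ fb, $\gamma(m_1)=4.1$ MeV and $\gamma(60\ {\rm GeV})=1.5$ MeV.

### 8.1 Open cascade

Take $m_2=60$ GeV and $|\sin\alpha|=0.1$. The following twins all have $\Gamma_1^{\rm DM}=76.7$ keV and $\Gamma_2^{\rm DM}=242$ keV.

| | pGDM | VDM | FDM |
|---|---|---|---|
| $m_{\rm DM}$ [GeV] | 29.00 | 28.64 | 27.96 |
| $v_S$ [GeV] | 1500 | 1363 | 426 |
| $T$ | 1 | 2.11 | 4.33 |
| $\Gamma_{h_1\to h_2h_2}$ [keV], $\alpha<0$ | 7.7 | 12.2 | 432 |
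| $\Gamma_{h_1\to h_2h_2}$ [keV], $\alpha>0$ | 133 | 150 | 872 |

All six cascade widths differ, as result 2 requires. For $\alpha<0$ and $2\ {\rm ab}^{-1}$, the models predict about 97, 153 and 4900 semi-visible events, before efficiencies and backgrounds. The normalization $B(1-B)$ comes from about 540 visible decays of directly produced $h_2$, a statistical error of 4%.

The bosons differ by 58% for $\alpha<0$, where the two terms in $\tau$ partly cancel. They differ by 13% for $\alpha>0$.

### 8.2 Closed cascade

Combining (7.4) and (7.9), we find that separating a VDM point from its pGDM twin requires

$$\mathcal L>2.17\ {\rm ab}^{-1}\times\frac{0.5\ {\rm MeV}}{\Gamma_1^{\rm DM}}\times\frac{y_1\sqrt{y_2}}{(y_1-y_2)^2}.\tag{8.1}$$

Suppose that both Higgs masses exceed $2m_X$ by at least 2.5 GeV within the window (1.1). Then $0.0395<y_i<0.154$, and the last factor exceeds $1/0.85$. With the limit of section 5.3, this gives $\mathcal L>2.5\ {\rm ab}^{-1}$. A run of $2\ {\rm ab}^{-1}$ is thus insufficient throughout this region, even with a perfect detector and no background.

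As an example, take the masses of the VDM benchmark of [1], $m_2=118.4$ GeV and $m_X=58.5$ GeV, with $\sin\alpha=0.1$. The following twins all have $\Gamma_1^{\rm DM}=0.30$ MeV and $\Gamma_2^{\rm DM}=11.6$ MeV.

| | pGDM | VDM | FDM |
|---|---|---|---|
| $m_{\rm DM}$ [GeV] | 58.40 | 58.50 | 55.73 |
| $v_S$ [GeV] | 481 | 400 | 155 |
| $\eta$ at $Q=m_1$ | 3.40 | 3.10 | 4.78 |
| $\eta$ at $Q=m_2$ | 18.11 | 20.15 | 10.69 |
| $C_N/C_N^X$ | 0 | 1 | 6.0 |

For the two bosons, eq. (8.1) requires about $6.7\ {\rm ab}^{-1}$ even without background.

For illustration, assume a background with $\Lambda=1$ TeV, or about 0.25 fb/GeV. Eq. (7.10) then raises the requirement to roughly $2\times10^3\ {\rm ab}^{-1}$ for the two bosons, and to $(1\text{–}2)\times10^2\ {\rm ab}^{-1}$ for the fermion against either boson. These estimates scale as $\Lambda^{-1/2}$.

If instead the mass were known to be 58.5 GeV, the pGDM, VDM and FDM would predict $\rho=0.433$, $0.458$ and $0.091$.

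## 9 Summary

We have classified when on-shell Higgsstrahlung rates identify the DM spin among the three models of [1], for all masses at which both Higgs bosons are produced and decay invisibly. With an open cascade decay, the rates determine the spin and the mass outside the hypersurfaces (6.7). This needs no relic abundance, no external mass measurement and no off-shell signal.

Without a cascade, only a fermion obeying (6.4) is identified. All other points come in triples of twins. Near $2m_{\rm DM}\simeq m_{1,2}$ their line shapes carry little further information, as quantified by (7.8)–(7.10). There, either the DM mass or its nucleon coupling separates all three models.

The results hold at leading order, with absorptive self-energies resummed in section 7. The cascade test uses the minimal scalar potentials and would be weakened by free cubic couplings. Its reach with realistic efficiencies and backgrounds remains to be determined by a detector study.

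## A Properties of the vector width function

We have $p\ge2/3$, with the minimum at $x=2/3$.

**(V1).** Differentiation gives

$$\eta_X=\frac{x}{2(1-x)}+\frac{x-\frac32x^2}{p},\qquad \eta_X'=\frac1{2(1-x)^2}+\frac{1-3x+\frac34x^2}{p^2}.$$

With $y=1-x$, the last numerator is at least $-(5-6y)/4$. The maximum of $y^2(5-6y)/2$ on $[0,1]$ is $125/486$, attained at $y=5/9$. Hence

$$2y^2p^2\eta_X'\ge\frac49-\frac{125}{486}>0 .$$

**(V2).** One finds $-(f_X^2)'=p\,(3-6x+\frac{15}4x^2)$. The second factor is at least $3/5$, so the product is at least $2/5$.

**(V3).** Expanding $f_X^2$ gives

$$\chi=3-\tfrac92x+4x^2-\tfrac{33}{16}x^3+\tfrac9{16}x^4 .$$

The quadratic $\chi''=8-\frac{99}8x+\frac{27}4x^2$ has negative discriminant and is positive. Thus $\chi'$ increases from $\chi'(0)=-9/2$ to $\chi'(1)=-7/16$. Finally, $\chi(0)=3$ and $\chi(1)=1$.

## B Distance between the bosonic twins

Set $y=1-4m_X^2/q$. In the window (1.1), $0<y_{1,2}<0.16$, and at $\sqrt s=250$ GeV the kinematic limit gives $y<1/2$. Define

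$$G(y)=y\big(1-\tfrac23y+y^2\big)^2 .$$

Above threshold, $G(y)=\frac{16}9f_X(1-y)^2$. For the pGDM, $F^2$ is linear in $1/q$ and hence in $y$. The scalar twin is therefore obtained by replacing $G$ with the straight line $\ell$ that agrees with it at $y_1$ and $y_2$. Below, roots of negative quantities are understood to be zero.

Changing variables in (7.6) gives

$$n_0\,dq=\cos^2\!\alpha\,(1-y_1)\,\frac{\Gamma_1^{\rm DM}}{\pi m_1}\,\frac{F(q)}{F(m_1^2)}\,\omega^2\,dy,\qquad \omega=\frac{y_1-y_2}{(y-y_1)(y-y_2)} .$$

Since $(1-y_1)/\sqrt{G(y_1)}\le1/\sqrt{y_1}$, eq. (7.8) with $n_B=0$ yields

$$d^2\le\frac{\bar\sigma\,\Gamma_1^{\rm DM}}{\pi m_1\sqrt{y_1}}\,J,\qquad J=\int_{-\infty}^{1/2}\omega^2\big(G^{1/4}-\ell^{1/4}\big)^2dy .\tag{B.1}$$

The replacement of $\sigma_{\rm SM}$ by $\bar\sigma$ is justified at the end.

In terms of the second divided difference,

$$G-\ell=(y-y_1)(y-y_2)\,G[y_1,y_2,y].$$

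Because $G'''=\frac{44}3-32y+60y^2>0$, this divided difference increases in each argument. Direct evaluation gives

$$G[0,0,0]=-\tfrac43,\qquad G[0.16,0.16,0]<-0.63,\qquad G[0.16,0.16,\tfrac12]<0.29 .$$

Define $K=-G[y_1,y_2,0]$. Then $0.63<K<4/3$, and $|G[y_1,y_2,y]|\le K$ for $0\le y\le1/2$. Moreover, $\ell_0\equiv\ell(0)=Ky_1y_2$.

By (V2), $G'\ge c_0\equiv32/45$ on $[0,1]$, so the slope of $\ell$ is also at least $c_0$. For $y\ge0$ it follows that $G\ge c_0y$ and $\ell\ge\ell_0+c_0y$. We insert these bounds in the denominator of

$$G^{1/4}-\ell^{1/4}=\frac{G-\ell}{(G^{1/4}+\ell^{1/4})(G^{1/2}+\ell^{1/2})}$$

and obtain

$$\big|\omega\,(G^{1/4}-\ell^{1/4})\big|\le\frac{K|y_1-y_2|}{\ell_0}\Big[(\ell_0+c_0y)^{1/4}-(c_0y)^{1/4}\Big].\tag{B.2}$$

The same inequality holds for $y<0$, because there $|\omega|\le|y_1-y_2|/(y_1y_2)$ and $\ell\le\ell_0+c_0y$. With $u=c_0y/\ell_0$, we find

$$J\le\frac{K^{3/2}}{c_0}\,\frac{(y_1-y_2)^2}{\sqrt{y_1y_2}}\left\{\frac23+\int_0^\infty\big[(1+u)^{1/4}-u^{1/4}\big]^2du\right\}.$$

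Substitute $u=\sinh^2\theta$ and write $w=\sqrt{1-e^{-4\theta}}\le1$. The remaining integral is

$$\frac12\int_0^\infty e^{-\theta}\,\frac{w^2}{1+w}\,d\theta\le\frac14 .$$

Since $(4/3)^{3/2}\cdot\frac{45}{32}\cdot\frac{11}{12}<2$, we conclude that $J\le2(y_1-y_2)^2/\sqrt{y_1y_2}$.

The integrand of (B.1) vanishes for $y<-\ell_0/c_0$, and $\ell_0/c_0<0.048$. As $2m_X>115.09$ GeV, only $Q>112$ GeV contributes. The cross section $\sigma_{\rm SM}$ decreases with $Q$, so it is at most $\bar\sigma$ there. This proves (7.9).
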